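# A short proof of the Schoen–Zhou energy gap for extreme Kerr and Kerr–Newman

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoen and Zhou proved that the extreme Kerr and Kerr–Newman maps minimize the reduced harmonic energy, and that the energy gap controls the $L^6$ distance to the minimizer. We obtain all four versions of their theorem from one short argument: a pointwise inequality is integrated against a scalar cutoff, and the error at the axis is bounded by the length of an explicit path. The competing map is never smoothed, cut or pasted, and no decay rates are assumed for it.

## 1. Introduction

Let $(\rho,\varphi,z)$ be cylindrical coordinates on $\mathbb R^3$. Put $r=\sqrt{\rho^2+z^2}$, $\Gamma=\{\rho=0\}$, $\Omega=\mathbb R^3\setminus\Gamma$ and $B_R=\{r<R\}$. Unmarked integrals are over $\mathbb R^3$ with Lebesgue measure.

The complex hyperbolic plane is $N=\mathbb R\times\mathbb R^3$, with coordinates $u$ and $n=(v,\chi,\psi)$ and metric
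$$
\mathrm du^2+|\mathrm dn|_u^2,\qquad |\mathrm dn|_u^2=e^{4u}(\mathrm dv+\chi\,\mathrm d\psi-\psi\,\mathrm d\chi)^2+e^{2u}(\mathrm d\chi^2+\mathrm d\psi^2).
$$
For a map $\Psi=(u,n):\Omega\to N$, set $U=u+\log\rho$. The reduced energy is
$$
\mathcal I(\Psi)=\int\mathcal E(\Psi),\qquad \mathcal E(\Psi)=|\nabla U|^2+|\nabla n|_u^2 .
$$

Vacuum data give maps into the totally geodesic plane $\chi=\psi=0$. There one often uses the variables $X=e^{-2u}$, $Y=-2v$ and $x=-2U$. Dain's functional is then $\mathcal M(x,Y)=4\mathcal I$, and the distance of the metric $X^{-2}(\mathrm dX^2+\mathrm dY^2)$ is $d_{-1}=2\operatorname{dist}_N$.

### Known results

For suitable maximal axisymmetric initial data, the ADM mass is at least $\mathcal I/8\pi$. The mass–angular momentum–charge inequality therefore reduces to minimizing $\mathcal I$. Dain [D] proved that extreme Kerr is a minimizer. Chruściel, Li and Weinstein [CLW] enlarged the class of data, and Chruściel and Costa [CC, C] included charge. Schoen and Zhou simplified these proofs and added a gap estimate.

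**Theorem** ([SZ, Theorem 1.1]). *Let $(x_0,Y_0)$ be the extreme Kerr map. Suppose that $x-x_0$ is bounded below and lies in the completion of $C_c^\infty(\mathbb R^3\setminus\{0\})$ under $\|\nabla f\|_2$. Suppose that $Y-Y_0$ lies in the completion of $C_c^\infty(\Omega)$ under $\|X_0^{-1}\nabla f\|_2$. Then*
$$
\mathcal M(x,Y)-\mathcal M(x_0,Y_0)\ge C\,\big\|d_{-1}\big((X,Y),(X_0,Y_0)\big)\big\|_6^2 .
$$

They also prove an Einstein–Maxwell analogue (Theorem 5.4), and versions of both results for data with two asymptotically flat ends (Theorems 4.2 and 6.1).

Theirs is the simplest proof I know of. Khuri and Weinstein [KW] extended it to several black holes, and the recent work of Han, Khuri, Weinstein and Xiong [HKWX] relies on the estimates of [SZ, KW]. Comparison theorems in related but different settings appear in [KSW, AKK, O]; I make no claim about those.

### The result

Let $S=3(\pi/2)^{4/3}$ be the sharp Sobolev constant of $\mathbb R^3$.

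**Theorem 1.** *Let $\Psi_0=(u_0,n_0):\Omega\to N$ be a smooth harmonic map whose reduced energy density $\mathcal E_0=\mathcal E(\Psi_0)$ satisfies*
$$
\sqrt{\mathcal E_0}\le \frac{C}{r(1+r)}. \tag{1}
$$
*Let $\Psi=(u,n)$ have components in $W^{1,1}_{\rm loc}(\Omega)$ and $\mathcal I(\Psi)<\infty$. Assume that*

* **(a)** *$U-U_0\in L^6(\mathbb R^3)$;*
* **(b)** *for almost every $(\varphi,z)$, the potentials $n$ and $n_0$ tend to the same finite limit as $\rho\to0$.*

*Then the function $d=\operatorname{dist}_N(\Psi,\Psi_0)$ satisfies*
$$
\mathcal I(\Psi)-\mathcal I(\Psi_0)\ \ge\ \int|\nabla d|^2\ \ge\ S\,\|d\|_6^2. \tag{2}
$$
*In particular, $\Psi_0$ is the unique minimizer in this class.*

Section 4 checks that Theorem 1 contains all four theorems of [SZ]. It is also more general. It requires no $L^\infty$ bounds on the competitor, and no rates at the origin, at the axis or at infinity.

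### What is new in the proof

Schoen and Zhou first approximate $\Psi$ by maps whose potentials equal those of $\Psi_0$ near the axis, the origin and infinity. For asymptotically flat data this is a three-stage cut-and-paste construction, carried out separately for the two targets. They then differentiate the singular energy integral twice along a geodesic homotopy, prove that its first variation vanishes, and remove the approximation.

None of these steps is needed here. We keep the two classical facts behind their argument, namely convexity of Jacobi fields and Sobolev's inequality, but we use the first one pointwise. The renormalization then leaves one extra flux term. This term has a favourable sign at infinity, and at the axis it is controlled by the path estimate (3). The sign and the path estimate are the new ingredients.

## 2. Standard facts

**Geometry.** The manifold $N$ is complete, simply connected and negatively curved. By the Cartan–Hadamard theorem [H, Ch. I, §13], the vector $\log_PQ:=\exp_P^{-1}Q$ depends smoothly on $(P,Q)$, has length $\operatorname{dist}(P,Q)$, and is $1$-Lipschitz in $Q$.

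The form of the metric gives three further facts.

* The vertical lines $n=\text{const}$ are geodesics with unit tangent $\partial_u=\operatorname{grad}u$.
* The function $u$ is convex, since $\operatorname{Hess}u=\frac12\partial_u|\mathrm dn|_u^2\ge0$.
* If $\ell\le u$, then $|\mathrm dn|_\ell\le e^{\ell-u}|\mathrm dn|_u$.

Here $u$ is a Busemann function. This view of the renormalization is due to Weinstein [W1].

**Analysis.** A $W^{1,1}_{\rm loc}(\Omega)$ function has a representative that is locally absolutely continuous on almost every coordinate line, in Cartesian or in cylindrical coordinates. Condition (b) refers to such a representative. Conversely, a locally integrable function with this property and with locally integrable partial derivatives is weakly differentiable. Almost every Cartesian coordinate line misses $\Gamma$, so this criterion gives weak differentiability across $\Gamma$ as well.

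If $f\in L^1_{\rm loc}(\mathbb R^3)$ and $\nabla f\in L^2$, then $S\|f-c\|_6^2\le\|\nabla f\|_2^2$ for some constant $c$ (see [G, §II.6] and [T]). Consequently,
$$
S\|f\|_6^2\le\|\nabla f\|_2^2\qquad\text{if also }\ R^{-3}\int_{B_R}|f|\to0\ \text{ as }R\to\infty. \tag{S}
$$

**Convexity.** The following is the pointwise form of the second variation inequality used in [SY, SZ].

**Lemma 2.** *Let $P(s),Q(s)$ be absolutely continuous curves in $N$. Put $V=\log_PQ$ and $d=|V|$. Then, for almost every $s$,*
$$
|\dot Q|^2\ge|\dot P|^2+2\langle\nabla_sV,\dot P\rangle+\dot d^{\,2}.
$$

*Proof.* Fix $s$ at which $P,Q,d$ are differentiable, and note that $\dot d=0$ if $d=0$. Every term depends only on $P,Q,\dot P,\dot Q$ at $s$, so we may take the curves to be smooth.

Let $\gamma(s,t)=\exp_{P(s)}tV(s)$, $T=\partial_t\gamma$ and $J=\partial_s\gamma$. Then $J$ is a Jacobi field with $J(0)=\dot P$, $J(1)=\dot Q$ and $\nabla_tJ(0)=\nabla_sV$. Since the curvature is nonpositive and $|T|=d$,
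$$
\partial_t^2|J|^2\ge2|\nabla_tJ|^2=2|\nabla_sT|^2\ge2\dot d^{\,2}.
$$
Apply Taylor's formula to $|J|^2$ on $0\le t\le1$. ∎

## 3. Proof of Theorem 1

Put $\alpha=u-u_0=U-U_0$. We first assume that $\alpha\le k$ for some constant $k\ge0$. This holds in all four theorems of [SZ], and we remove it in Step 4.

Define
$$
\Psi^*=(u,n_0),\qquad \delta=\operatorname{dist}(\Psi,\Psi^*),\qquad G=\sqrt{\mathcal E(\Psi)}+\sqrt{\mathcal E(\Psi^*)} .
$$
Then $d\le|\alpha|+\delta$. Also $G\in L^2$, because $\mathcal E(\Psi^*)\le|\nabla U|^2+e^{4k}\mathcal E_0$ and $\mathcal E_0$ is integrable by (1).

### Step 1. A path estimate

We claim that, almost everywhere,
$$
\delta\le A+\sqrt A,\qquad\text{where }\ A(\rho,\varphi,z)=\int_0^\rho G(s,\varphi,z)^2\,s\,\mathrm ds. \tag{3}
$$

Fix $(\varphi,z)$ and $\rho$, and regard all functions as functions on this ray. Since $U'(s)\le G(s)\le\frac12\big(sG(s)^2+1/s\big)$, we have
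$$
U(\rho)-U(s)\le\tfrac12A+\tfrac12\log(\rho/s)\qquad(0<s<\rho).
$$
So the height $\ell=u(\rho)-A/2$ satisfies $\ell\le u(s)-\frac12\log(\rho/s)$. It follows that $|\cdot|_\ell\le\sqrt{s/\rho}\;|\cdot|_{u(s)}$.

Now join $\Psi(\rho)$ to $\Psi^*(\rho)$ as follows. Descend vertically to height $\ell$, follow $(\ell,n(s))$ from $s=\rho$ to $s=0$, return along $(\ell,n_0(s))$, and ascend vertically. The two middle pieces meet, by (b). The total length is at most
$$
\frac A2+\int_0^\rho\sqrt{s/\rho}\;G(s)\,\mathrm ds+\frac A2\ \le\ A+\sqrt A
$$
by Cauchy–Schwarz. This proves (3).

Let $\mu(t)=\int_{\{\rho<t\}}G^2$. This function is bounded and tends to $0$ as $t\to0$. For $\rho\le t$ we have $\iint A\,\mathrm d\varphi\,\mathrm dz\le\mu(t)$. Hence (3) and Cauchy–Schwarz give
$$
\frac1t\int_{B_R\cap\{\rho<t\}}\frac\delta\rho\ \le\ \mu(t)+\sqrt{4\pi R\,\mu(t)}. \tag{4}
$$
Taking $t=R$ gives $\int_{B_R}\delta=O(R^{5/2})$. By (a) and Hölder's inequality, $\int_{B_R}|\alpha|=O(R^{5/2})$ too. Thus $d\in L^1_{\rm loc}(\mathbb R^3)$ and
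$$
R^{-3}\int_{B_R}d\to0\qquad\text{as }R\to\infty. \tag{5}
$$

### Step 2. Integration by parts

Let $V=\log_{\Psi_0}\Psi$ and $0\le\eta\in C_c^\infty(\Omega)$. Apply Lemma 2 on almost every line in the $i$-th Cartesian direction, multiply by $\eta$, and integrate by parts along the line. Integrating over the lines gives
$$
\int\eta\,\big(|\partial_i\Psi|^2-|\partial_i\Psi_0|^2-(\partial_id)^2\big)\ \ge\ -2\int\big\langle V,\nabla_i(\eta\,\partial_i\Psi_0)\big\rangle .
$$
All terms are integrable, since $|V|=d\in L^1_{\rm loc}$ and $|\partial_id|\le|\partial_i\Psi|+|\partial_i\Psi_0|\in L^2_{\rm loc}(\Omega)$.

Sum over $i$ and use the harmonic map equation $\sum_i\nabla_i\partial_i\Psi_0=0$. The definition of $\mathcal E$ gives
$$
\mathcal E(\Psi)-\mathcal E_0=|\nabla\Psi|^2-|\nabla\Psi_0|^2+2\nabla\alpha\cdot\nabla\log\rho,
$$
and $\log\rho$ is harmonic on $\Omega$. Therefore
$$
\int\eta|\nabla d|^2\le\int\eta\,\big(\mathcal E(\Psi)-\mathcal E_0\big)+2\int W\cdot\nabla\eta,
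\qquad W_i=\langle V,\partial_i\Psi_0\rangle+\alpha\,\partial_i\log\rho. \tag{6}
$$

Split $W=Z+\beta\,\nabla\log\rho$, where
$$
Z_i=\big\langle V,\ \partial_i\Psi_0+(\partial_i\log\rho)\,\partial_u\big\rangle,\qquad \beta=\alpha-\langle V,\partial_u\rangle .
$$
The vector paired with $V$ in $Z_i$ has components $(\partial_iU_0,\partial_in_0)$, so $|Z|\le d\sqrt{\mathcal E_0}$. We also have
$$
0\le\beta\le\delta .
$$
The lower bound is the convexity of $u$ along the geodesic from $\Psi_0$ to $\Psi$. For the upper bound, note that $\log_{\Psi_0}\Psi^*=\alpha\,\partial_u$. Hence $\beta=\langle\log_{\Psi_0}\Psi^*-\log_{\Psi_0}\Psi,\ \partial_u\rangle$, and $\log_{\Psi_0}$ is $1$-Lipschitz. We conclude that
$$
W\cdot\nabla\eta\ \le\ d\sqrt{\mathcal E_0}\,|\nabla\eta|+\frac\delta\rho\,(\partial_\rho\eta)_+ . \tag{7}
$$

### Step 3. Removing the cutoff

Fix a smooth nondecreasing function $h$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Take
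$$
\eta=h(\rho/\varepsilon)\,\big(1-h(r/R)\big).
$$
The second factor is nonincreasing in $\rho$, so its derivative contributes nothing to the last term of (7). Put $T_\varepsilon=B_R\cap\{\rho<\varepsilon\}$. Using (1), $d\le|\alpha|+\delta$ and $\rho\le r$, we obtain
$$
\int W\cdot\nabla\eta\ \le\ C\int_{T_\varepsilon}\frac{|\alpha|}{r\rho}+\frac C\varepsilon\int_{T_\varepsilon}\frac\delta\rho+\frac C{R^3}\int_{B_R}d ,
$$
with $C$ independent of $\varepsilon$ and $R$.

Let $\varepsilon\to0$ with $R$ fixed. The first term tends to $0$, because $\alpha\in L^6$ and $1/(r\rho)\in L^{6/5}(B_R)$. The second tends to $0$ by (4). Then let $R\to\infty$. The third term tends to $0$ by (5).

In (6), use monotone convergence on the left and dominated convergence for the energy term. This gives the first inequality of (2). The second follows from (S) and (5).

### Step 4. Removing the bound on $\alpha$

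For general $\alpha$, apply the above to $\Psi_k=(u_0+\min(\alpha,k),\,n)$, with $d_k=\operatorname{dist}(\Psi_k,\Psi_0)$. This map satisfies (a), (b) and $\mathcal E(\Psi_k)\le\mathcal E(\Psi)+\mathcal E_0$. Almost everywhere on $\{\alpha<k\}$ we have $\mathcal E(\Psi_k)=\mathcal E(\Psi)$ and $d_k=d$.

Thus $\mathcal I(\Psi_k)\to\mathcal I(\Psi)$ by dominated convergence, and $d_k\to d$ almost everywhere. By (2) for $\Psi_k$, the norms $\|d_k\|_6$ and $\|\nabla d_k\|_2$ are bounded. Weak lower semicontinuity gives $d\in L^6$ and the first inequality of (2). Then (S) gives the second. ∎

## 4. The theorems of Schoen and Zhou

It remains to check the hypotheses of Theorem 1. We may assume $\mathcal I(\Psi)<\infty$, since otherwise there is nothing to prove.

### The reference map

Let $m^2=a^2+q^2$ with $m>0$. Put
$$
t=\frac1{r+m},\qquad c=\frac zr,\qquad \sigma=1-c^2,\qquad D=1+a^2c^2t^2 .
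$$
The extreme Kerr–Newman map with charge $q$ and angular momentum $ma$ is
$$
e^{-2u_0}=\frac{\sigma H}{t^2},\qquad H=1+a^2t^2+\frac{a^2\sigma t^3(2m-q^2t)}D,
$$
$$
v_0=mac(3-c^2)-\frac{ac\sigma t(q^2-ma^2\sigma t)}D,\qquad
\chi_0=-\frac{qa\sigma t}D,\qquad
\psi_0=qc+\frac{qa^2c\sigma t^2}D .
$$
Extreme Kerr is the case $q=0$. The map is harmonic on $\Omega$, by the standard reduction of the stationary axisymmetric Einstein–Maxwell equations [W2]. Its potentials extend continuously to $\Gamma\setminus\{0\}$.

We check (1). The functions $H,v_0,\chi_0,\psi_0$ are smooth in $(t,c)\in[0,1/m]\times[-1,1]$, and $H\ge1$. Also $|\nabla t|=t^2\le t/r$ and $|\nabla c|=\sqrt\sigma/r$. Since $U_0=\log(rt)-\frac12\log H$, the formulas give
$$
|\nabla U_0|\le Ct/r,\qquad |\nabla\chi_0|+|\nabla\psi_0|\le C\sqrt\sigma/r .
$$
Modulo $\sigma$ times a smooth one-form in $(t,c)$, the form $\chi_0\,\mathrm d\psi_0$ vanishes, and both $\mathrm dv_0$ and $\psi_0\,\mathrm d\chi_0$ equal $-(aq^2ct/D)\,\mathrm d\sigma$. Hence
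$$
|\nabla v_0+\chi_0\nabla\psi_0-\psi_0\nabla\chi_0|\le C\sigma/r .
$$
As $e^{u_0}\le t/\sqrt\sigma$, we get $\sqrt{\mathcal E_0}\le Ct/r$, which is (1). In the remaining case $m=0$, we have $U_0=0$ and $n_0=0$, so (1) is trivial.

### The Sobolev classes: Theorems 1.1 and 5.4 of [SZ]

In these classes $U-U_0$ is a limit of test functions in the norm $\|\nabla f\|_2$. So (a) holds.

Each component of $n-n_0$ is a limit of functions in $C_c^\infty(\Omega)$ in a weighted norm $\|w\nabla f\|_2$, where $w=e^{u_0}$ or $w=e^{2u_0}$ near the axis. In Theorem 5.4 the hypothesis on $v$ is written in terms of the twist form $\mathrm dv+\chi\,\mathrm d\psi-\psi\,\mathrm d\chi$. We read it as including this normalization of $v-v_0$, as its proof in [SZ] does. Some normalization is indispensable, since adding a constant to $v$ changes $d$ but neither the twist form nor $\mathcal I$.

On $K_j=\{\rho<1,\ 1/j<|z|<j\}$ we have $1/\rho\le C_jw^2$. For $f\in C_c^\infty(\Omega)$, integration from the axis therefore gives
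$$
\iint_{1/j<|z|<j}\ \sup_{\rho<1}|f|^2\,\mathrm d\varphi\,\mathrm dz\ \le\ \int_{K_j}\frac{|\nabla f|^2}\rho\ \le\ C_j\|w\nabla f\|_2^2 .
$$
So a subsequence of the approximating functions converges uniformly in $0<\rho<1$ for almost every $(\varphi,z)$. Its limit tends to $0$ at the axis, which is (b).

Both theorems follow. In particular, Theorem 1.1 of [SZ] holds with $C=S$, and without assuming that $x-x_0$ is bounded below.

### Asymptotically flat data: Theorems 4.2 and 6.1 of [SZ]

Here (b) is one of the hypotheses. The function $U-U_0$ is continuous away from the origin, is $O(|\log r|)$ at the origin, and tends to $0$ at infinity. Its gradient is in $L^2$ because both energies are finite. So (S) gives (a), and both theorems follow. Their assumptions on the decay of the derivatives of $v,\chi,\psi$ are not needed. ∎

## References

[AKK] A. Alaee, M. Khuri, H. Kunduri, *A comparison theorem for the mass of ALE and ALF toric 4-manifolds*, arXiv:2605.12352.

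[C] J. L. Costa, *Proof of a Dain inequality with charge*, J. Phys. A 43 (2010), 285202.

[CC] P. T. Chruściel, J. L. Costa, *Mass, angular-momentum, and charge inequalities for axisymmetric initial data*, arXiv:0909.5625.

[CLW] P. T. Chruściel, Y. Y. Li, G. Weinstein, *Mass and angular-momentum inequalities for axi-symmetric initial data sets. II. Angular-momentum*, arXiv:0712.4064.

[D] S. Dain, *Proof of the angular momentum-mass inequality for axisymmetric black holes*, J. Differential Geom. 79 (2008), 33–67.

[G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.

[H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[HKWX] Q. Han, M. Khuri, G. Weinstein, J. Xiong, *The mass-angular momentum inequality for multiple black holes*, arXiv:2501.15093.

[KSW] M. Khuri, B. Sokolowsky, G. Weinstein, *A Penrose-type inequality with angular momentum and charge for axisymmetric initial data*, arXiv:1902.00501.

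[KW] M. Khuri, G. Weinstein, *The positive mass theorem for multiple rotating charged black holes*, arXiv:1502.06290.

[O] OpenAI, *The Kerr–Newman Penrose inequality for axisymmetric electrovacuum exteriors*, preprint, October 2026, github.com/openai/math.

[SY] R. Schoen, S.-T. Yau, *Compact group actions and the topology of manifolds with non-positive curvature*, Topology 18 (1979), 361–380.

[SZ] R. Schoen, X. Zhou, *Convexity of reduced energy and mass angular momentum inequalities*, arXiv:1209.0019. Theorem numbers refer to the arXiv version.

[T] G. Talenti, *Best constant in Sobolev inequality*, Ann. Mat. Pura Appl. 110 (1976), 353–372.

[W1] G. Weinstein, *On the Dirichlet problem for harmonic maps with prescribed singularities*, arXiv:dg-ga/9408005.

[W2] G. Weinstein, *N-black hole stationary and axially symmetric solutions of the Einstein/Maxwell equations*, Comm. Partial Differential Equations 21 (1996), 1389–1430.
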